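\documentclass[12pt, reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

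\begin{document}
\title{On GKM fiber bundles with full flag fibers and the exact range of the holonomy criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the realization problem for fiber bundles of GKM graphs whose fiber is the graph of a full flag manifold $G/S$. Over a polygon, and under three further hypotheses, such a bundle is known to be realizable exactly when its holonomy lies in the Weyl group. For every $G$ we determine the dimensions in which this criterion holds over quasitoric manifolds. It holds up to dimension $6$ if the Dynkin diagram of $G$ has a double edge, up to dimension $10$ otherwise, and it fails in all higher dimensions. We also decide realizability over polygons without any further hypothesis, over simply connected $6$-dimensional GKM manifolds with connected isotropy groups, and, for the fiber $\CC P^1$, over quasitoric manifolds of every dimension.
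\end{abstract}

\section{Introduction}

A torus action of GKM type \cite{GKM} is recorded by a labeled graph, from which the rational cohomology of the manifold can be read off. Guillemin and Zara \cite{GZ} axiomatized these graphs. Guillemin, Sabatini and Zara \cite{GSZ} did the same for equivariant fiber bundles, and attached to every fiber bundle of GKM graphs a holonomy group of automorphisms of its fiber. This paper is about the passage back to geometry: given a fiber bundle of GKM graphs $\Gamma\to\Gamma'\to B$, is it induced by an equivariant fiber bundle of GKM manifolds?

Goertsches, Konstantis and Zoller \cite{GKZ} treated this question for $6$-dimensional total spaces. Together with Wardenski \cite[Theorem 1.1]{GKWZ} they then considered the case in which $\Gamma$ is the graph of a full flag manifold and $B$ is a polygon. Transport around $B$ yields a \emph{twist automorphism} of $\Gamma$. They assume that it preserves the canonical connection, that it preserves the signed structure, and that the weights of $B$ have connected common kernel. Their conclusion is that the bundle is realizable if and only if the twist automorphism is of \emph{Type 1}, that is, left multiplication by an element of the Weyl group. The realization lives over a quasitoric $4$-manifold, and in the remaining cases $H^*(\Gamma')\to H^*(\Gamma)$ is not surjective.

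This criterion makes sense over every base. Let $G\neq 1$ be a compact connected semisimple Lie group with maximal torus $S$. We speak of a \emph{flag bundle of type $G$} if the fiber is the graph of $G/S$, where we allow the acting torus $T$ to be larger than $S$. We call the bundle \emph{inner} if the twist automorphisms of all closed paths in $B$ are of Type 1. One would like to know whether the realizable bundles are always the inner ones. Our main result says exactly how far this is true over quasitoric manifolds (cf.\ Theorems \ref{thm:existence} and \ref{thm:sharp}). Put
\[
n(G)=\begin{cases}3&\text{if the Dynkin diagram of $G$ has a double edge,}\\ 5&\text{otherwise.}\end{cases}
\]
Thus $n(G)=5$ if and only if all simple factors of $G$ are of type $A$, $D$, $E$ or $G_2$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=$(\roman*)$]
\item Let $X$ be a quasitoric manifold of dimension $2n$ with GKM graph $B$, where $n\le n(G)$. For a flag bundle $\Gamma\to\Gamma'\to B$ of type $G$ the following are equivalent.
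\begin{enumerate}[label=(\alph*)]
\item It is realizable.
\item It is realized by the $G/S$-bundle associated with a smooth $T$-equivariant principal bundle over $X$ whose structure group is the adjoint group of $G$.
\item It is inner.
\item The map $H^*(\Gamma';\QQ)\to H^*(\Gamma;\QQ)$ is surjective.
\end{enumerate}
\item For every $n>n(G)$ there is a flag bundle of type $G$ over the graph of a smooth projective toric variety of real dimension $2n$ which satisfies (c) and (d) but is not realizable. If the Dynkin diagram of $G$ has a double edge, it can be chosen such that $\Gamma'$ is not the graph of any GKM manifold.
\end{enumerate}
\end{theorem}

GKM manifolds are required to have vanishing odd \emph{integral} cohomology, see Remark \ref{rem:convention}. Apart from this, non-realizability involves no restriction on the base manifold, the fiber or the structure group. The smallest example in $(ii)$ has base $(\CC P^1)^4$ and fiber $\SO(5)/S$.

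We obtain complete answers in three further situations (cf.\ Theorems \ref{thm:polygon}, \ref{thm:six} and \ref{thm:CP1}). The first one removes all three hypotheses from the theorem of \cite{GKWZ}. It shows that a new obstruction appears when the kernel is disconnected.

\begin{theorem}\label{thm:further}
Let $\Gamma\to\Gamma'\to B$ be a flag bundle.
\begin{enumerate}[label=$(\roman*)$]
\item Let $B$ be $2$-regular. The bundle is realizable if and only if its twist automorphism is of Type 1 and is given by a product of reflections in roots whose labels lie in the lattice spanned by the labels of $B$.
\item Let $B$ be the graph of a simply connected $6$-dimensional GKM manifold $X$ with connected isotropy groups. The bundle is realizable over $X$ if and only if it is inner.
\item Let $B$ be the graph of a quasitoric manifold of any dimension, and $\Gamma$ that of $\CC P^1$. The bundle is realizable if and only if it is inner and the double cover $\widetilde U$ defined in Section \ref{sec:CP1} admits a $\ZZ_2$-equivariant map to the antipodal $2$-sphere.
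\end{enumerate}
\end{theorem}

We construct principal bundles from continuous families of isotropy representations over the orbit space. This description is due to Hambleton and Hausmann \cite{HH}, who also determine the families for abelian structure groups and over graphs. The work lies in deciding whether a family with prescribed values at the vertices exists. Without double edges, we show that the primary obstruction vanishes for $n\le5$ by expressing its values under characters as sums of periods of the Cartan $3$-form. The differential forms involved are those of \cite{BSS, AMM}. The counterexamples rest on the integrality of the Dirac index in dimension $8$ and on an embedding of $\RR P^3$ into $S^5$.

For the algebraic counterpart of the existence problem, phrased in terms of branched covers of fans or of buildings, see \cite{Payne, Suen, KM}. Graphs that are not realizable for a different reason, related to Stiefel--Whitney classes, appear in \cite{GKZ2}. For $n>n(G)$ and $G$ of rank at least two, we do not have a criterion that decides every individual bundle.

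Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:twist} we characterize inner bundles, and in Section \ref{sec:families} we reduce their realization to an extension problem on the orbit space. Section \ref{sec:real} contains the realization results and Section \ref{sec:examples} the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM actions and graphs}

Let $T$ be a compact torus with Lie algebra $\mft$ and weight lattice $\Lambda=H^2(BT)$. Coefficients are integral unless specified, and actions need not be effective. A \emph{GKM manifold} is a closed connected orientable smooth $T$-manifold $M$ with $H^{\mathrm{odd}}(M)=0$, such that $M^T$ is finite and the union $M_1$ of the orbits of dimension at most one is a finite union of invariant $2$-spheres. Then $H^*(M)$ is torsion free and $H_T^*(M)$ is free over $H^*(BT)$. The \emph{GKM graph} of $M$ is the connected graph $M_1/T$, each edge $e$ being labeled by the weight $\alpha(e)\in\Lambda/\pm1$ of its sphere.

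An \emph{abstract GKM graph} $\Gamma$ is a connected regular graph with such labels, pairwise linearly independent at each vertex, which admits a compatible connection. The latter assigns to each oriented edge $e$ a bijection $\nabla_e$ between the edges at its two endpoints, with $\nabla_ee=\bar e$, $\nabla_{\bar e}=\nabla_e^{-1}$ and $\alpha(\nabla_ed)\equiv\pm\alpha(d)$ modulo $\ZZ\alpha(e)$. The ring $H_T^*(\Gamma)$ consists of the maps $V(\Gamma)\to H^*(BT)$ whose values at the endpoints of each edge $e$ agree modulo $\alpha(e)$. Its quotient by the ideal generated by $H^{>0}(BT)$ is $H^*(\Gamma)$. With rational coefficients, these rings agree with those of $M$ if $\Gamma$ is the graph of $M$ \cite{CS,GKM}.

For a closed subgroup $K\subset T$, let $\Gamma^K$ consist of all vertices and of the edges whose labels are trivial on $K$.

\begin{lemma}\label{lem:standard}
Let $M$ be a GKM manifold with graph $\Gamma$.
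\begin{enumerate}[label=$(\roman*)$]
\item If $K/K^0$ is a $p$-group, the components of $M^K$ correspond to those of $\Gamma^K$. If $K$ is connected, they are GKM manifolds.
\item If all labels are primitive, then a class in $H_T^*(M;\QQ)$ with integral values at all fixed points lies in $H_T^*(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are well known. By Smith theory,
\[
\dim H^*(M^K;\QQ)\le\dim H^*(M^K;\ZZ_p)\le\dim H^*(M;\ZZ_p)=|M^T|.
\]
So the $T$-action on $M^K$ is equivariantly formal, and each component has connected one-skeleton by \cite{CS}. The second claim of $(i)$ is \cite[Lemma 2.2]{MP}.

For $(ii)$, multiply the class by the product of all labels. By the localization formula the result is an $H^*(BT)$-linear combination of the Poincar\'e duals of the fixed points, hence integral. The product of the labels is a primitive polynomial. Now apply Gauss' lemma to the coordinates of the class in a basis of $H_T^*(M)$.
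\end{proof}

\begin{remark}\label{rem:convention}
In \cite{GKWZ} the vanishing of the odd cohomology is stated rationally, while integral coefficients are used afterwards. The manifolds constructed there and here satisfy the integral condition, and our non-existence statements refer to it.
\end{remark}

\subsection{GKM fiber bundles with full flag fibers}

We use GKM fiber bundles $\pi\colon\Gamma'\to B$ in the sense of \cite[Section 2.2]{GKWZ}. The edges of $\Gamma'$ are \emph{vertical}, that is, contained in a fiber $\Gamma_v=\pi^{-1}(v)$, or \emph{horizontal}. An edge $e$ of $B$ from $v$ to $v'$ has a unique horizontal lift at each vertex of $\Gamma_v$. These lifts have label $\alpha(e)$ and define an isomorphism of graphs $\Phi_e\colon\Gamma_v\to\Gamma_{v'}$. Two conditions are imposed.
\begin{enumerate}[label=(B\arabic*)]
\item Some compatible connection on $\Gamma'$ preserves both kinds of edges and, along the lifts of any $e$, acts on vertical edges by $\Phi_e$ and on horizontal edges by a fixed compatible connection of $B$.
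\item For each $e$, some automorphism of $\Lambda$ sends $\alpha(d)$ to $\alpha(\Phi_ed)$ for all edges $d$ of $\Gamma_v$.
\end{enumerate}
A \emph{realization} is a smooth $T$-equivariant fiber bundle $Z\to X$ which induces $\pi$, and in which $Z$, $X$ and the fibers over fixed points are GKM manifolds. For each closed $K\subset T$ the map $Z^K\to X^K$ is then a proper submersion, hence a fiber bundle over each component.

From now on $G$ has trivial center, which does not affect $G/S$. The character lattice of $S$ is then the root lattice $R$. We write $\mfs$ for the Lie algebra of $S$, $W$ for the Weyl group and $s_\beta$ for the reflection in a root $\beta$. An injective homomorphism $\lambda\colon R\to\Lambda$ is dual to a surjection $\rho\colon T\to S$ and thus defines a $T$-action on $G/S$. By \cite{GHZ} its graph $\Gamma_\lambda$ has vertex set $W$, with an edge labeled $\pm\lambda(\beta)$ between $u$ and $s_\beta u$ for each pair of roots $\pm\beta$. By Borel's theorem, $H^*(\Gamma_\lambda;\QQ)$ is generated by the degree two classes
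\[
y_\mu(u)=\lambda(u\mu),\qquad \mu\in R\otimes\QQ .
\]

\begin{defn}
A \emph{flag bundle of type $G$} is a GKM fiber bundle in which one, and hence every, fiber can be identified as a labeled graph with some $\Gamma_\lambda$. Such an identification is a \emph{marking} of the fiber.
\end{defn}

The setting of \cite{GKWZ} is the case in which $\lambda$ extends to an isomorphism from the weight lattice of the root system to $\Lambda$.

\subsection{Quasitoric manifolds}\label{sec:quasitoric}

Let $X$ be a GKM manifold of dimension $2n$ with graph $B$, and let $H\subset T$ be the kernel of the action. We say that $X$ has \emph{complexity zero} if $\dim T/H=n$. In this case, by Masuda and Panov \cite[Theorem 2 and Section 4]{MP}, the action of $T/H$ is locally standard, $P=X/T$ is a manifold with corners all of whose faces (including $P$) are acyclic, and
\[
X\cong (P\times T)/\sim,\qquad (p,th)\sim(p,t)\ \text{ for } h\in T_p .
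\]
Here $T_p$ is the isotropy group over $p$. Faces are closed, and $T_f$ denotes the isotropy group over the interior of a face $f$. The preimage $X_f$ of $f$ is a GKM manifold. If $\dim f\le2$, then $f$ is a disc and $X_f$ is simply connected. The faces correspond to the components of the graphs $B^K$ for subtori $K$. Hence $B$ determines the face poset and the groups $T_f$.

We call $X$ \emph{quasitoric} \cite{DJ} if in addition $H$ is connected and $P$ is a simple polytope.

\section{Twist automorphisms}\label{sec:twist}

The linear map in (B2) is not unique, not even on the lattice $\Lambda_v$ spanned by the labels of $\Gamma_v$. The next lemma singles out one choice. It is the one used for fiberwise signed bundles in \cite{GKWZ}.

\begin{lemma}\label{lem:transport}
For each edge $e$ from $v$ to $v'$ in the base of a flag bundle, there is a unique isomorphism $\Psi_e\colon\Lambda_v\to\Lambda_{v'}$ which sends $\alpha(d)$ to $\alpha(\Phi_ed)$ for all edges $d$ of $\Gamma_v$ and satisfies $\Psi_e(x)\equiv x$ modulo $\ZZ\alpha(e)$.
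\end{lemma}

\begin{proof}
Choose a marking $\lambda$ of $\Gamma_v$ and a map $\Psi$ as in (B2). By (B1) there are signs with $\Psi\lambda(\beta)\equiv\epsilon_\beta\lambda(\beta)$. They are unique, because $\lambda(\beta)$ and $\alpha(e)$ are linearly independent. This gives the uniqueness of $\Psi_e$.

If three roots have sum zero, their signs agree. Otherwise the label of the root with the exceptional sign would vanish modulo $\QQ\alpha(e)$. Adjacent simple roots add up to a root, and every nonsimple positive root is the sum of a positive root and a simple one. Therefore $\epsilon$ is constant on each irreducible component of the root system. Multiplying $\Psi$ by this constant on each component yields $\Psi_e$.
\end{proof}

\begin{defn}
The \emph{twist automorphism} of a closed edge path at $v$ is the composition $(\Phi,\Psi)$ of the pairs $(\Phi_e,\Psi_e)$ along the path. It is of \emph{Type 1} if, in a marking of $\Gamma_v$, there is $w\in W$ with $\Phi(u)=wu$ and $\Psi\lambda(\mu)=\lambda(w\mu)$. A flag bundle is \emph{inner} if all its twist automorphisms are of Type 1.
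\end{defn}

For $y\in H_T^2(\Gamma_v;\QQ)$, an edge $d$ from $u$ to $u'$ and a lift $\gamma\in\Lambda$ of its label, define $\deg_y(d,\gamma)\in\QQ$ by $y(u)-y(u')=\deg_y(d,\gamma)\gamma$. The following lemma shows in particular that being of Type 1 does not depend on the marking.

\begin{lemma}\label{lem:degree}
An automorphism $(\Phi,\Psi)$ of the labeled graph $\Gamma_\lambda$ is of Type 1 if and only if $\deg_y(\Phi d,\Psi\gamma)=\deg_y(d,\gamma)$ for all $y$, $d$ and $\gamma$.
\end{lemma}

\begin{proof}
It suffices to consider the classes $y_\mu$. On the edge from $u$ to $s_\beta u$, with lift $\lambda(\beta)$, the degree of $y_\mu$ is $\langle u\mu,\beta^\vee\rangle$. This is invariant under $(u,\beta)\mapsto(wu,w\beta)$.

For the converse we may therefore assume $\Phi(1)=1$. Regarded as an automorphism of $R$, the map $\Psi$ permutes the roots, and $\langle\mu,(\Psi\beta)^\vee\rangle=\langle\mu,\beta^\vee\rangle$ for all $\mu$. Hence $\Psi$ is the identity. So $\Phi$ preserves labels and fixes a vertex, and it is the identity as well.
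\end{proof}

\begin{defn}
A \emph{weight system} over $B$ consists of injective homomorphisms $\lambda_v\colon R\to\Lambda$ for the vertices and elements $w_e=w_{\bar e}^{-1}\in W$ for the oriented edges. For each edge $e$ from $v$ to $v'$ and each root $\beta$, we require that $\lambda_v(\beta)$ and $\alpha(e)$ are linearly independent and that
\begin{equation}\label{eq:system}
\lambda_{v'}(w_e\beta)\equiv\lambda_v(\beta)\mod\ZZ\alpha(e).
\end{equation}
The \emph{associated graph} has vertex set $V(B)\times W$, fibers $\Gamma_{\lambda_v}$, and horizontal edges from $(v,u)$ to $(v',w_eu)$ with label $\alpha(e)$.
\end{defn}

The associated graph satisfies (B1). Indeed, along a vertical edge one uses a compatible connection of the fiber and matches the two lifts of each edge of $B$. Condition (B2) holds if the maps $\Psi_e=\lambda_{v'}w_e\lambda_v^{-1}$ extend to automorphisms of $\Lambda$, for instance if all $\lambda_v(R)$ are direct summands.

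For $a_v\in W$, replacing $\lambda_v$ by $\lambda_va_v^{-1}$ and $w_e$ by $a_{v'}w_ea_v^{-1}$ only changes the markings. In this way we can \emph{normalize} a weight system so that $w_e=1$ on a given spanning tree.

\begin{prop}\label{prop:inner}
For a flag bundle $\Gamma\to\Gamma'\to B$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item It is inner.
\item It is associated with a weight system.
\item The map $H^*(\Gamma';\QQ)\to H^*(\Gamma;\QQ)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a), and transport a marking of one fiber along a spanning tree by means of the pairs $(\Phi_e,\Psi_e)$. In these markings every $(\Phi_e,\Psi_e)$ is a twist automorphism, so it is given by some $w_e\in W$. This proves (b). If (b) holds, then
\begin{equation}\label{eq:classes}
y_\mu(v,u)=\lambda_v(u\mu)
\end{equation}
defines classes on $\Gamma'$ that restrict to generators of $H^*(\Gamma;\QQ)$.

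Assume (c). Then each class in $H^2_T(\Gamma;\QQ)$ extends to some $y\in H_T^2(\Gamma';\QQ)$. For a vertical edge $d$ and an edge $e$ of $B$ starting below it, we have
\[
\deg_y(\Phi_ed,\Psi_e\gamma)\,\Psi_e\gamma\equiv\deg_y(d,\gamma)\,\gamma\mod\QQ\alpha(e).
\]
Since $\Psi_e\gamma\equiv\gamma\not\equiv0$, the two degrees agree. Lemma \ref{lem:degree} now gives (a).
\end{proof}

The last step is the cohomological argument of \cite{GKWZ}, with Lemma \ref{lem:degree} taking the place of their classification of automorphisms.

\begin{cor}\label{cor:necessary}
A flag bundle which is realizable over a simply connected manifold is inner. So is every realizable flag bundle over the graph of a quasitoric manifold.
\end{cor}

\begin{proof}
In the first case the Serre spectral sequence has constant coefficients and is concentrated in even degrees. Hence the total space surjects onto the fiber in cohomology. In the second case the base $X$ of any realization has complexity zero. Apply the first case to the restrictions to $X_f$ for all $2$-faces $f$. The boundaries of the $2$-faces normally generate $\pi_1(B)$, because $B$ is the edge graph of a polytope.
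\end{proof}

\section{From graphs to equivariant fiber bundles}\label{sec:families}

Let $X$ be a GKM manifold with graph $B$. Fix a weight system over $B$ with associated graph $\Gamma'$, and let $\rho_v\colon T\to S$ be dual to $\lambda_v$. Put $T_e=\ker\alpha(e)$ and let $n_e\in N_G(S)$ represent $w_e$. The conditions on a weight system say that $\rho_v(T_e^0)$ has centralizer $S$ and that $\rho_{v'}=n_e\rho_vn_e^{-1}$ on $T_e$.

\begin{lemma}\label{lem:principal}
Let $E\to X$ be a topological $T$-equivariant principal $G$-bundle whose isotropy representation at each fixed point $v$ is conjugate to $\rho_v$. Then $E$ is isomorphic to a smooth equivariant principal bundle, and $E/S\to X$ realizes $\Gamma'\to B$.
\end{lemma}

\begin{proof}
By the Tietze--Gleason theorem, $E$ maps equivariantly to the open subset $V$ of some $(T\times G)$-representation on which $G$ acts freely. The induced map $X\to V/G$ is equivariantly homotopic to a smooth one \cite[Chapter VI]{Bredon}. Pulling back $V$ along it gives the smooth model.

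The manifold $Z=E/S$ is orientable and has no odd cohomology, by the Serre spectral sequence. Choose $z_v\in E$ over $v$ with $tz_v=z_v\rho_v(t)$. The fiber of $Z$ over $v$ has graph $\Gamma_{\lambda_v}$, with fixed points $z_vuS$ for $u\in W$. All other orbits of dimension one lie over a sphere $X_e$ and are fixed by $T_e^0$. Let $e$ run from $v$ to $v'$. Since nearby homomorphisms $T_e\to G$ are conjugate, the set
\[
E_e=\{z\in E|_{X_e}\mid tz=z\rho_v(t)\text{ for all }t\in T_e\}
\]
is a principal $S$-bundle over $X_e$. It contains $z_v$ and $z_{v'}n_e$. The $T_e^0$-fixed set of $Z|_{X_e}$ therefore consists of the sections $E_euS/S$, and these join $z_vuS$ to $z_{v'}w_euS$.
\end{proof}

Now let $X$ have complexity zero, with orbit space $P$. For a face $f$, let $\cO_f\subset\Hom(T_f,G)$ be the conjugacy class of $\rho_v|_{T_f}$ for a vertex $v\in f$. It is independent of $v$, since the graph of $f$ is connected. For $f\subset f'$ there is a restriction map $\cO_f\to\cO_{f'}$.

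\begin{defn}
A \emph{family} over a union of faces of $P$ is a collection of continuous maps $\phi_f\colon f\to\cO_f$, one for each face $f$ in this union, which are compatible with restriction. We write $\phi(p)=\phi_f(p)$ for the smallest face $f$ containing $p$.
\end{defn}

The following construction is that of \cite[Section 3]{HH}.

\begin{lemma}\label{lem:family}
If there is a family over $P$, then there is a bundle $E\to X$ as in Lemma \ref{lem:principal}.
\end{lemma}

\begin{proof}
Let $E$ be the quotient of $P\times T\times G$ by $(p,th,g)\sim(p,t,\phi(p)(h)g)$ for $h\in T_p$. This relation is the union over all faces $f$ of the compact sets given by $p\in f$ and $h\in T_f$. Thus $E$ is a compact Hausdorff space with a free $G$-action, and $E\to E/G=X$ is a principal bundle by Gleason's theorem \cite[Chapter II]{Bredon}. Its isotropy representation at $[v,1,1]$ is $\phi(v)$.
\end{proof}

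\section{Realizability}\label{sec:real}

\subsection{Polygons}

Let $B$ be $2$-regular. Any two adjacent labels form a basis of the same lattice $\Lambda_B\subset\Lambda$. Let $H$ be its common kernel. The circles $T_e/H$ satisfy the condition of \cite{DJ} on a characteristic function. Hence $B$ is the graph of a quasitoric $T/H$-manifold $X$, or of $X=S^4$ if $B$ has two vertices. For a marked fiber $\Gamma_\lambda$, let $W_B\subset W$ be generated by the reflections $s_\beta$ with $\lambda(\beta)\in\Lambda_B$.

\begin{theorem}\label{thm:polygon}
A flag bundle over a $2$-regular graph $B$ is realizable if and only if the twist automorphism of the path around $B$ is of Type 1 and given by an element of $W_B$. In this case it is realizable over $X$. If $H$ is connected, every inner bundle satisfies this condition.
\end{theorem}

\begin{proof}
Every $4$-dimensional GKM manifold has complexity zero and is thus simply connected. By Corollary \ref{cor:necessary} we may assume that the bundle is inner. Normalize its weight system so that $w_e=1$ except on one edge $e_0$ from $v_0$ to $v_1$. Write $w=w_{e_0}$ and $n=n_{e_0}$. The restriction $\rho=\rho_v|_H$ is independent of $v$, and $n$ lies in the centralizer $C$ of $\rho(H)$. The Weyl group of $C^0$ is $W_B$, so the condition of the theorem reads $n\in C^0$. If $H$ is connected, then so is $C$.

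Suppose $n\in C^0$, and choose a path $g$ in $C^0$ from $1$ to $n$, parametrized by $e_0$. Put $\phi_{e_0}=g\,\rho_{v_0}|_{T_{e_0}}\,g^{-1}$. On every other face $f$ let $\phi_f$ be constant, equal to $\rho_v|_{T_f}$ for $v\in f$. This is a family, so Lemmas \ref{lem:principal} and \ref{lem:family} apply.

Conversely, let $Z\to X'$ be a realization and let $F$ be its fiber over $v_1$. For a prime $p$, let $H_p/H^0$ be the Sylow $p$-subgroup of $H/H^0$. The horizontal spheres connect the fixed points $1$ and $w$ of $F$ inside $Z^{H_p}$. As $Z^{H_p}\to X'$ is a bundle over a simply connected space, these points lie in the same component of $F^{H_p}$. By Lemma \ref{lem:standard}, $w$ is a product of reflections in roots that are trivial on $\rho(H_p)$. Hence $n$ lies in the identity component of the centralizer of $\rho(H_p)$.

If $s$ has order $k$ in a compact connected Lie group, then the component group of its centralizer has exponent dividing $k$. To see this, pass to a finite cover that is the product of a torus and a simply connected group. Centralizers of elements are connected there \cite{Borel}. So $g\mapsto[\tilde g,\tilde s]$ embeds the component group into the center of the cover, and $[\tilde g,\tilde s]^k=[\tilde g,\tilde s^k]=1$.

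The group $H$ is generated by $H_p$ and finitely many elements of order prime to $p$. Applying the last paragraph to their images one after the other, we find that the order of $n$ in $C/C^0$ is prime to $p$. This holds for all $p$, so $n\in C^0$.
\end{proof}

\begin{example}
Let $x_1,x_2$ be a basis of $\Lambda$. Let $B$ be the square with vertices $v\in\{0,1\}^2$ and label $2x_i$ in direction $i$. For $G=\SO(3)$ put $\lambda_v(\beta)=x_1+(-1)^{v_1v_2}x_2$, and let $w_e\ne1$ exactly on the edge between $(0,1)$ and $(1,1)$. The associated bundle is inner and its twist automorphism is nontrivial. As $W_B$ is trivial, it is not realizable.
\end{example}

\subsection{Quasitoric manifolds}

This subsection is devoted to the following result.

\begin{theorem}\label{thm:existence}
Let $X$ be a $2n$-dimensional GKM manifold of complexity zero with connected kernel. Assume that $n\le3$, or that $X$ is quasitoric and $n\le n(G)$. Then every weight system admits a family over $P$.
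\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} $(i)$, given Theorem \ref{thm:existence}]
Conditions (c) and (d) are equivalent by Proposition \ref{prop:inner}, and (a) implies (c) by Corollary \ref{cor:necessary}. Theorem \ref{thm:existence} and Section \ref{sec:families} show that (c) implies (b), which implies (a).
\end{proof}

We begin with some reductions. All $T_f$ are connected, so we may differentiate. We are then given subspaces $\mft_f\subset\mft$, decreasing in $f$, together with linear maps $\rho_v\colon\mft\to\mfs$ such that $\rho_{v'}=w_e\rho_v$ on $\mft_e$. The space $\cO_f$ becomes the adjoint orbit of $\rho_v|_{\mft_f}$ in $\Hom(\mft_f,\mfg)$. We prove the existence of a family for all such linear data. In particular we may replace $G$ by a finite cover.

We have $\cO_f\cong G/L_f$, where $L_f$ is the centralizer of a torus. Hence $\cO_f$ is simply connected, and $\pi_3(G)\to\pi_3(\cO_f)$ is onto.

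Normalize the data along a spanning tree. Then $\rho_v|_{\mft_P}$ is independent of $v$, and all $w_e$ lie in the Weyl group of its centralizer $L_P$. Split the Lie algebra of $L_P$ into its center and its simple ideals. The central component of $\rho_v|_{\mft_f}$ does not depend on $v\in f$. Adding to it a family for each simple ideal gives a family for $G$. The Dynkin diagram of $L_P$ is a subdiagram of that of $G$. So we may assume that $G$ is simple and simply connected and that $\cO_P$ is a point. It then suffices to find a family over $\partial P$.

Since the $\cO_f$ are simply connected, a family exists over the $2$-skeleton. This settles $n\le3$. The case $n=4$ follows from the case $n=5$, by pulling the data back to $P\times[0,1]$ and restricting a family to $P\times\{0\}$. For the rest of the subsection, $P$ is a simple $5$-polytope and $G$ is of type $A$, $D$, $E$ or $G_2$.

We need a description of the characters of $\pi_2(\cO_f)$. Choose the invariant inner product on $\mfg$ such that the Cartan form $\eta=\frac1{12}(\theta,[\theta,\theta])$, where $\theta=g^{-1}dg$, represents a generator of $H^3(G;\ZZ)$. The integral of $\eta$ over the subgroup $\SU(2)_\beta$ of a root $\beta$ is $\pm k_\beta$. Here $k_\beta=1$ for long roots \cite{BS}, and $k_\beta=3$ for the short roots of $G_2$. In the simply laced case all roots count as long. For maps $a,b$ to $G$ put $\varpi(a,b)=\frac12(a^{-1}da,db\,b^{-1})$. The following identities are standard \cite{BSS,AMM}:
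\begin{align}
(ab)^*\eta&=a^*\eta+b^*\eta-d\varpi(a,b),\label{eq:PW}\\
\varpi(a,b)+\varpi(ab,c)&=\varpi(a,bc)+\varpi(b,c).\label{eq:cocycle}
\end{align}

Let $\cO=G/L$, with $L\supset S$ the centralizer of a torus. Let $\cZ(\cO)$ be the group of maps $u\colon\cO\to G$ that are equivariant for conjugation. They have the form $gL\mapsto gzg^{-1}$ with $z$ in the center $Z(L)$, so $\cZ(\cO)\cong Z(L)$. The form $\frac12(\theta,\Ad_z\theta)$ on $G$ descends to a $2$-form $\omega_u$ on $\cO$, which is natural under $G$-maps. Pulled back to $G$, one has $u^{-1}du=\Ad_g(\Ad_z^{-1}\theta-\theta)$ and $du\,u^{-1}=\Ad_g(\theta-\Ad_z\theta)$. Inserting these into $\eta$ and $\varpi$, and using $d\theta=-\frac12[\theta,\theta]$, gives
\begin{equation}\label{eq:omega}
d\omega_u=u^*\eta,\qquad \omega_u+\omega_{u'}-\omega_{uu'}=\varpi(u,u').
\end{equation}
All maps over which we integrate are chosen Lipschitz. For $\sigma\colon S^2\to\cO$ extend $u\circ\sigma$ to a map $g\colon D^3\to G$, which is possible as $\pi_2(G)=0$. Set
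\[
\kappa(u)(\sigma)=\int_{D^3}g^*\eta-\int_{S^2}\sigma^*\omega_u\ \in\RR/\ZZ .
\]
By \eqref{eq:PW} and \eqref{eq:omega} this defines a natural homomorphism $\kappa\colon\cZ(\cO)\to\Hom(\pi_2(\cO),\RR/\ZZ)$. It vanishes on the subgroup $Z(G)$ of constant maps.

\begin{lemma}\label{lem:kappa}
The map $\cZ(\cO)/Z(G)\to\Hom(\pi_2(\cO),\RR/\ZZ)$ is bijective on the elements whose order is a power of $2$.
\end{lemma}

\begin{proof}
First let $L=S$. A root $\beta$ defines a sphere $\Sigma_\beta=\SU(2)_\beta S/S$. Write $z=z_0\,\beta^\vee(e^{2\pi it})$ with $\beta(z_0)=1$, so that $\beta(z)=e^{4\pi it}$. Then $u(\Sigma_\beta)$ is the translate by $z_0$ of the distance sphere of angular radius $2\pi t$ in $\SU(2)_\beta$. The integral of $\eta$ over the corresponding ball is
\[
\pm k_\beta\Bigl(2t-\frac{\sin 4\pi t}{2\pi}\Bigr).
\]
Since $\Ad_z$ rotates the root plane by $4\pi t$, the integral of $\omega_u$ over $\Sigma_\beta$ is a constant multiple of $\sin4\pi t$. The sine terms must cancel, because $\kappa$ is a homomorphism. Thus
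\[
\exp\bigl(2\pi i\,\kappa(u)(\Sigma_\beta)\bigr)=\beta(z)^{\pm k_\beta}.
\]

In general, choose a system of simple roots of $G$ containing one of $L$. For the remaining simple roots $\beta$, the images of the $\Sigma_\beta$ form a basis of $\pi_2(G/L)=H_2(G/L)$. The same roots identify $Z(L)/Z(G)$ with a product of circles. By naturality, $\kappa$ raises each coordinate to the odd power $\pm k_\beta$.
\end{proof}

\begin{lemma}\label{lem:primary}
There is a family over the $3$-skeleton of $P$.
\end{lemma}

\begin{proof}
Orient the facets $F_i$ as parts of the sphere $\partial P$. Orient $F_{ij}=F_i\cap F_j$ as part of $\partial F_i$, and $F_{ijk}=F_{ij}\cap F_k$ as part of $\partial F_{ij}$. Only nonempty intersections are considered. The orientations are alternating in the indices. Hence, for $2$-forms $\zeta_{ij}$,
\begin{equation}\label{eq:sum}
\sum_{i<j}\int_{\partial F_{ij}}\zeta_{ij}=\sum_{i<j<k}\int_{F_{ijk}}(\zeta_{ij}+\zeta_{jk}-\zeta_{ik}).
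\end{equation}
Let $C^q=\bigoplus_{\dim f=q}\pi_2(\cO_f)$, with the cellular coboundary $\delta$ induced by the restriction maps. A family $\phi$ over the $2$-skeleton defines $m\in C^3$ by $m_{ij}=[\phi|_{\partial F_{ij}}]$, and it extends to the $3$-skeleton if $m=0$. Changing $\phi$ inside the $2$-faces changes $m$ by an arbitrary element of $\delta C^2$. Any two families are homotopic over the $1$-skeleton. So the class $[m]\in C^3/\delta C^2$ is independent of $\phi$, and we have to show that it vanishes.

Let $\vartheta$ be an automorphism of $G$ which inverts $S$. The map $\rho\mapsto-\vartheta_*\circ\rho$ preserves each $\cO_f$ and commutes with restriction. On $G/L_f$ it is induced by $\vartheta$. It therefore acts by $-1$ on $\pi_2(\cO_f)$, which is a quotient of $\pi_2(G/S)=\pi_1(S)$. Applying it to $\phi$ shows $[m]=-[m]$. As $C^3$ is finitely generated, it suffices to prove $\chi(m)=0$ for every character $\chi\colon C^3\to\RR/\ZZ$ of $2$-power order that vanishes on $\delta C^2$.

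The components of $\chi$ satisfy $\chi_{ij}+\chi_{jk}=\chi_{ik}$ on $\pi_2(\cO_{F_{ijk}})$. By Lemma \ref{lem:kappa} there are $u_{ij}=u_{ji}^{-1}\in\cZ(\cO_{F_{ij}})$, of $2$-power order modulo $Z(G)$, with $\kappa(u_{ij})=\chi_{ij}$. By the same lemma $u_{ij}u_{jk}u_{ik}^{-1}$, formed in $\cZ(\cO_{F_{ijk}})$, lies in $Z(G)$. These elements form a $2$-cocycle on the nerve of the facets, which is a $4$-sphere. After multiplying the $u_{ij}$ by central elements we thus have $u_{ij}u_{jk}=u_{ik}$.

Put $g_{ij}=u_{ij}\circ\phi$ on $\partial F_{ij}$. We construct maps $h_i$ from the $2$-skeleton of $F_i$ to $G$ with $h_j=h_ig_{ij}$, one face at a time. On a given face, extend one of the $h_i$ from the boundary, using that $G$ is $2$-connected. Define the others by the required equation, which is consistent because $g_{ij}g_{jk}=g_{ik}$. Next extend each $h_i$ to $\partial F_i$, and extend $g_{ij}$ to $F_{ij}$ as $h_i^{-1}h_j$. By \eqref{eq:PW}, modulo $\ZZ$,
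\begin{align*}
\chi(m)&=\sum_{i<j}\Bigl(\int_{F_{ij}}g_{ij}^*\eta-\int_{\partial F_{ij}}\phi^*\omega_{u_{ij}}\Bigr)\\
&=-\sum_i\int_{\partial F_i}h_i^*\eta+\sum_{i<j}\int_{\partial F_{ij}}\zeta_{ij},
\qquad \zeta_{ij}=\varpi(h_i,g_{ij})-\phi^*\omega_{u_{ij}} .
\end{align*}
The first sum in the last line is a sum of periods of $\eta$, hence an integer. By \eqref{eq:cocycle} and \eqref{eq:omega}, on $F_{ijk}$ we have
\[
\zeta_{ij}+\zeta_{jk}-\zeta_{ik}=\varpi(g_{ij},g_{jk})-\varpi(g_{ij},g_{jk})=0 .
\]
So the second sum vanishes by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
It remains to treat the facets. Observe that the product of the $w_e$ around a $2$-face $f$ fixes $\rho_v|_{\mft_f}$, where $v$ is the initial vertex. It is therefore a product of reflections in roots of $L_f$, and these are roots of $L_F$ for each facet $F\supset f$. We distinguish three cases.

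\emph{Case 1: $L_F$ is a torus for all facets $F$.} By the observation, all $w_e$ are trivial after normalization. Then the constant maps $\phi_f=\rho_v|_{\mft_f}$, $v\in f$, form a family.

\emph{Case 2: $L_F$ has a long root for some facet $F$.} Then $\pi_3(L_F)\to\pi_3(G)$ is onto, so $\pi_3(\cO_F)=0$. Take a family over the $3$-skeleton. The obstruction to extending it over $F_i$ lies in $\pi_3(\cO_{F_i})$ and comes from $\pi_3(G)$. For any adjacent facet $F_j$ it can thus be removed by a change inside $F_{ij}$, which affects only the obstructions of $F_i$ and $F_j$. Working along a spanning tree of the adjacency graph of the facets, we move all obstructions to $F$, where they vanish.

These two cases cover all simply laced groups.

\emph{Case 3: $G=G_2$ and no $L_F$ has a long root.} Then $L_f$ has semisimple rank at most one for each proper face $f$. By the observation we may assume that all $w_e$ lie in the normal subgroup $W'\cong S_3$ generated by the short reflections. The short roots form a system of type $A_2$, but they are not the roots of a subgroup. We will nevertheless transfer a family from $G'=\mathrm{PU}(3)$ to $G$.

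Let $S'\subset G'$ be the diagonal torus, $N'$ its normalizer, $L'\cong\mathrm U(2)$ the block diagonal subgroup, and $M'=N'\cap L'$. The short roots span the character lattice of $S$. So there is an isomorphism $j\colon S'\to S$ matching the roots of $G'$ with the short roots of $G$. We have $N'=S'\rtimes W'$, and the normalizer of the maximal torus of $G_2$ is a semidirect product as well \cite{CWW}. Hence $j$ extends to a homomorphism $N'\to G$. It also extends to $L'\to G$, since $L'$ has the same root datum as the subgroup $S\cdot\SU(2)_\beta$ for the corresponding short root $\beta$. On $M'$ the two extensions differ by a cocycle $\ZZ_2\to S$. The reflection $s_\beta$ interchanges the elements of a basis of the character lattice, so $H^1(\ZZ_2;S)=0$. After conjugating one extension by an element of $S$, the two agree on $M'$. We denote both by $j$.

The maps $j_*^{-1}\rho_v$ and the $w_e$ are linear data for $G'$. By the simply laced case they admit a family $\phi'$ over $\partial P$. Let $C$ be the union of the faces for which $L_f$ is a torus. In the barycentric subdivision of $\partial P$ write $p=(1-\tau)p_0+\tau p_1$, with $p_0\in C$ and $p_1$ in the complementary full subcomplex. Put $A_0=\{\tau\le\frac12\}$ and $A_1=\{\tau\ge\frac12\}$. Replacing $\tau$ by $\max(0,2\tau-1)$ defines a map $r$ which preserves all faces and sends $A_0$ to $C$. Then $\psi_f=\phi'_f\circ r$ is again a family.

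For $p\in A_0$ the centralizer of $\phi'(r(p))$ is a maximal torus. For $p\in A_1$ the centralizer of $\psi(p)$ is a conjugate of the self-normalizing subgroup $L'$. Both depend continuously on $p$, because restriction to a larger face does not change the centralizer as long as its dimension stays the same. For $p\in A_0\cap A_1$ the first is contained in the second. We obtain compatible maps
\[
A_0\to G'/N',\qquad A_0\cap A_1\to G'/M',\qquad A_1\to G'/L'.
\]
The pullbacks of $G'\times_{N'}G$ and $G'\times_{L'}G$ glue to a principal $G$-bundle $E$ over $\partial P$. Up to homotopy equivalence, $E$ is pulled back from the double mapping cylinder of
\[
G'/N'\longleftarrow G'/M'\longrightarrow G'/L'.
\]
This space is rationally acyclic, since $G'/N'$ is and since the right hand map has fiber $\RR P^2$. Principal $G$-bundles over $\partial P\cong S^4$ are classified by a characteristic class in $H^4(S^4;\ZZ)$. Hence $E$ is trivial.

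Choose a section $p\mapsto[g',g]$ of $E$, where $[g',g]=[g'a,j(a)^{-1}g]$ for $a\in N'$, respectively $a\in L'$. The map $\Ad_{g'}^{-1}\psi(p)$ takes values in $\mfs'=\mathrm{Lie}(S')$. It is therefore $W'$-conjugate to the restriction of $j_*^{-1}\rho_v$, for a vertex $v$ of the smallest face containing $p$. Consequently
\[
\phi(p)=\Ad_g^{-1}\circ j_*\circ\Ad_{g'}^{-1}\circ\psi(p)
\]
lies in the required orbit. It is independent of the representative $(g',g)$, and it defines a family for $G$.
\end{proof}

\subsection{Six-dimensional bases}

\begin{theorem}\label{thm:six}
Let $X$ be a simply connected $6$-dimensional GKM manifold with connected isotropy groups. A flag bundle over its graph is realizable over $X$ if and only if it is inner.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:necessary} and Theorem \ref{thm:existence}, it remains to realize a weight system when the kernel $H$ has codimension two. Write $T=H\times T_0$ and normalize the weight system. Then $\rho=\rho_v|_H$ is independent of $v$, and all $n_e$ lie in the connected centralizer $L$ of $\rho(H)$. Join each $n_e$ to $1$ in $L$ and define $\phi_e$ by conjugation with this path, as in the proof of Theorem \ref{thm:polygon}. The construction of Lemma \ref{lem:family} gives an equivariant principal $L$-bundle over $X_1$ with isotropy representations $\rho_v$. On it $H$ acts through the central homomorphism $\rho$. Pull it back to a closed invariant regular neighborhood $N$ of $X_1$.

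The torus $T_0$ acts freely outside $X_1$. So $Y=(X\setminus\operatorname{int}N)/T_0$ is a compact orientable $4$-manifold, and the bundle over $\partial N$ descends to $\partial Y$. As $X_1$ has codimension four, $X\setminus\operatorname{int}N$ is simply connected, and hence so is $Y$. Since $\pi_0(L)$ and $\pi_2(L)$ are trivial, the only obstruction to extending the bundle over $Y$ lies in
\[
H^3(Y,\partial Y;\pi_1(L))\cong H_1(Y;\pi_1(L))=0 .
\]
Pull an extension back to $X\setminus\operatorname{int}N$, let $H$ act through $\rho$, and glue it to the bundle over $N$. After extending the structure group to $G$, Lemma \ref{lem:principal} applies.
\end{proof}

\subsection{The fiber \texorpdfstring{$\CC P^1$}{CP1}}\label{sec:CP1}

Let $G=\SO(3)$, with root $\beta$, and let $X$ be quasitoric of any dimension. For a weight system put $\beta_v=\lambda_v(\beta)$. For a face $f$, the set $\{\pm\beta_v|_{\mft_f}\}$ is independent of $v\in f$. Let $U\subset P$ be the union of the faces for which it is not $\{0\}$. This is a subcomplex containing $B$. The spaces $f\times\{\pm\beta_v|_{\mft_f}\}$ glue by restriction to a double cover $\widetilde U\to U$. Over $B$ it is the graph of horizontal edges of $\Gamma'$, via $(v,u)\mapsto(v,\lambda_v(u\beta))$.

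\begin{theorem}\label{thm:CP1}
A flag bundle of type $\SO(3)$ over the graph of $X$ is realizable if and only if it is inner and there is a $\ZZ_2$-equivariant map $\widetilde U\to S^2$, where $\ZZ_2$ acts antipodally on $S^2$. In this case it is realizable over $X$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:necessary} we may assume that the bundle is inner. Let $h\colon\widetilde U\to S^2$ be equivariant, and regard $S^2$ as the adjoint orbit of the element of $\mfs$ on which $\beta$ equals $1$. Put $\phi(p)=\gamma\otimes h(p,\gamma)$ for $(p,\gamma)\in\widetilde U$, and $\phi(p)=0$ for $p\notin U$. This is a family, so the bundle is realizable over $X$.

Conversely, let $Z\to X'$ be a realization and $P'=X'/T$. By Section \ref{sec:quasitoric}, the faces of $P'$ are acyclic and correspond to those of $P$. Extending over one face at a time, we obtain a face preserving map $q\colon P'\to P$ which is the identity on $B$. Let $U'$ be the union of the faces corresponding to those of $U$. By the Mayer--Vietoris sequence, $q\colon U'\to U$ induces isomorphisms in cohomology for all local coefficient systems on $U$.

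Restrict $Z$ to a section $P'\subset X'$. The structure group of this $S^2$-bundle reduces to $\mathrm O(3)$ \cite{Smale}, and $P'$ is acyclic. So the restriction is a product $P'\times S^2$. For a face $f\subset U'$, the $T_f$-fixed points form a bundle over $X'_f$ whose fiber over a vertex has two points. Hence the $T_p$-fixed points over the points $p\in U'$ form a double cover of $U'$. It agrees with $q^*\widetilde U$ over $B$. It is thus isomorphic to $q^*\widetilde U$, because $H^1(U';\ZZ_2)\cong H^1(U;\ZZ_2)$ injects into $H^1(B;\ZZ_2)$.

If $a,a'\in S^2$ are the two fixed points over $p$, send $a$ to $(a-a')/|a-a'|$. This is an equivariant map $q^*\widetilde U\to S^2$, in other words a section of the pullback of $\widetilde U\times_{\ZZ_2}S^2\to U$. The obstructions to extending it over the mapping cylinder of $q\colon U'\to U$ lie in relative cohomology groups which vanish.
\end{proof}

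\section{Examples of non-realizable GKM fiber bundles}\label{sec:examples}

We give one example for $\SO(5)$ and one for $\SO(3)$, and then pass to arbitrary groups and dimensions.

\subsection{An example over \texorpdfstring{$(\CC P^1)^4$}{(CP1)4}}\label{sec:B2}

Let $x_1,\dots,x_4$ be a basis of $\Lambda$. The graph $B$ of $(\CC P^1)^4$ has vertices $v\in\{0,1\}^4$ and label $x_i$ on the edges in direction $i$. Let $G=\SO(5)$, with roots $\pm\varepsilon_1$, $\pm\varepsilon_2$, $\pm\varepsilon_1\pm\varepsilon_2$, and put
\begin{equation}\label{eq:B2}
\lambda_v(\varepsilon_1)=x_1+(-1)^{v_1v_2}x_2,\qquad\lambda_v(\varepsilon_2)=x_3+(-1)^{v_3v_4}x_4 .
\end{equation}
Let $w_e=s_{\varepsilon_1}$ on the edges in direction $1$ with $v_2=1$, let $w_e=s_{\varepsilon_2}$ on those in direction $3$ with $v_4=1$, and let $w_e=1$ otherwise. This is a weight system, and all $\lambda_v(R)$ are direct summands. So the associated graph $\Gamma'$ is an inner flag bundle. All its labels are primitive.

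\begin{prop}\label{prop:B2}
No GKM manifold has graph $\Gamma'$.
\end{prop}

\begin{proof}
Suppose that $Z$ is one. It has dimension $16$. By Lemma \ref{lem:standard} $(ii)$, every rational class on $\Gamma'$ with integral values lies in $H_T^*(Z)$.

Put $\mu_1=\frac12(\varepsilon_1+\varepsilon_2)$ and $\mu_2=\frac12(\varepsilon_1-\varepsilon_2)$. The group $W$ consists of the signed permutations of $\mu_1,\mu_2$. Let $y_j=y_{\mu_j}$ be as in \eqref{eq:classes}. Its values have the form $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. So $y_j$ is integral up to a constant and defines a class $t_j\in H^2(Z)$. Further let $h_i(v,u)=v_ix_i$. Its image $\bar h_i\in H^2(Z)$ has square zero, since $h_i^2=x_ih_i$. Put $a=\bar h_1\bar h_2$ and $b=\bar h_3\bar h_4$. We have
\[
\lambda_v(\varepsilon_1)^2=(x_1+x_2)^2-4h_1h_2,\qquad\lambda_v(\varepsilon_2)^2=(x_3+x_4)^2-4h_3h_4,
\]
and
\[
y_1^2+y_2^2=\tfrac12\bigl(\lambda_v(\varepsilon_1)^2+\lambda_v(\varepsilon_2)^2\bigr),\qquad
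y_1^2y_2^2=\tfrac1{16}\bigl(\lambda_v(\varepsilon_1)^2-\lambda_v(\varepsilon_2)^2\bigr)^2 .
\]
In the torsion free ring $H^*(Z)$ this gives
\begin{equation}\label{eq:rel}
t_1^2+t_2^2=-2(a+b),\qquad t_1^2t_2^2=-2ab .
\end{equation}
With $t_3=\bar h_1+\bar h_2$ and $t_4=\bar h_3+\bar h_4$ we conclude
\begin{equation}\label{eq:power}
\sum_{j=1}^4t_j^2=0,\qquad\sum_{j=1}^4t_j^4=12\,ab .
\end{equation}

Let $v_0=(1,1,1,1)$ and $m_j=\lambda_{v_0}(\mu_j)$. The class
\[
h_1h_2h_3h_4\,(y_1+m_1)(y_1-m_2)(y_1+m_2)(y_2+m_2)
\]
vanishes at all vertices except $(v_0,1)$, where it is the product of the labels. Hence $ab\,t_1^3t_2$ generates $H^{16}(Z)$. In other words, the Poincar\'e dual $\xi\in H_8(Z)$ of $t_1^3t_2$ satisfies $\langle ab,\xi\rangle=\pm1$.

Next, $Z$ is spin. The equivariant class $w_2$ restricts at each fixed point to the sum of the labels, which vanishes modulo $2$ by \eqref{eq:B2}. It has an integral lift because $H^3_T(Z)=0$. This lift has even values, so it is divisible by $2$.

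By \eqref{eq:rel}, $t_1^2t_2^2$ and $t_1^4$ vanish modulo $2$. Thus $\Sq^2(t_1^3t_2)=t_1^4t_2+t_1^3t_2^2=0$. For $x\in H^6(Z;\ZZ_2)$ the formulas of Cartan and Wu now give
\[
\langle\Sq^2x,\xi\rangle=\langle\Sq^2(x\,t_1^3t_2),[Z]\rangle=0 .
\]
Consider the Atiyah--Hirzebruch spectral sequence $H_p(Z;\Omega_q^{\mathrm{Spin}})\Rightarrow\Omega^{\mathrm{Spin}}_{p+q}(Z)$. On the bottom row, $d_2$ is reduction modulo $2$ followed by the dual of $\Sq^2$ \cite{Teichner}. So $d_2\xi=0$. The higher differentials of $\xi$ have trivial target, because $Z$ has no odd homology with any coefficients and $\Omega_q^{\mathrm{Spin}}=0$ for $q=3,5,7$. Therefore $\xi$ is represented by a map $M\to Z$ from a closed spin $8$-manifold.

By the index theorem, for each $t\in H^2(M)$ the number
\[
\int_M(e^t-1)\hat A(M)=\int_M\Bigl(\frac{t^4}{24}-\frac{p_1(M)\,t^2}{48}\Bigr)
\]
is an integer. Add these numbers for the pullbacks of $t_1,\dots,t_4$. By \eqref{eq:power} the sum is $\frac12\langle ab,\xi\rangle=\pm\frac12$, a contradiction.
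\end{proof}

\subsection{An example over a toric manifold of dimension twelve}\label{sec:A1}

Embed $\RR P^3$ smoothly into $S^5$ \cite{Wall}. Let $K_0$ be an iterated barycentric subdivision of the boundary of the $6$-simplex, so fine that the simplices meeting $\RR P^3$ lie in a tubular neighborhood. Let $A_0$ be the union of these simplices and the $1$-skeleton of $K_0$. The generator of $H^1(\RR P^3;\ZZ_2)$ extends to a class $a\in H^1(A_0;\ZZ_2)$, and $a^3\ne0$.

Let $A\subset K$ be the barycentric subdivision of $A_0\subset K_0$. Then $A$ is a full subcomplex, and every maximal simplex of $K$ has at least two vertices in $A$. Represent $a$ by a simplicial cocycle $\epsilon_{ij}\in\{\pm1\}$ on $A$, with $\epsilon_{ii}=1$.

Barycentric subdivision is a sequence of stellar subdivisions. So $K$ underlies the fan of a smooth projective toric variety $X$, obtained from $\CC P^6$ by equivariant blowups. The vertices $i$ of $K$ correspond to the facets $F_i$ of its polytope, with primitive normals $\nu_i$. A vertex $v$ of the polytope corresponds to a maximal simplex $\sigma_v$. The weights $x_{v,i}$ at $v$ form the basis dual to the $\nu_i$ with $i\in\sigma_v$. Choose $i_v\in\sigma_v\cap A$ and put
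\[
\beta_v=\sum_{i\in\sigma_v\cap A}\epsilon_{i_vi}\,x_{v,i}.
\]
This weight is primitive and not proportional to any $x_{v,i}$. By the cocycle condition, another choice of $i_v$ changes at most its sign. For the endpoints $v,v'$ of an edge $e$, the weights $\beta_v$ and $\beta_{v'}$ therefore agree on the five common normals up to a single sign $w_e$. This is \eqref{eq:system}. We obtain an inner flag bundle of type $\SO(3)$.

\begin{prop}\label{prop:A1}
This bundle is not realizable.
\end{prop}

\begin{proof}
The set $U$ is the union of the facets $F_i$ with $i\in A$. The nerve of this cover is $A$, so $U\simeq A$. The sign of the value on $\nu_i$ trivializes $\widetilde U$ over $F_i$, with transition functions $\epsilon_{ij}$. Hence the double cover has characteristic class $a$. If there were an equivariant map $\widetilde U\to S^2$, then $a$ would be pulled back from $\RR P^2$, contradicting $a^3\neq0$. Now apply Theorem \ref{thm:CP1}.
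\end{proof}

\subsection{Arbitrary groups and dimensions}

Together with Proposition \ref{prop:inner}, the next result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
For every $G$ and every $n>n(G)$ there is a non-realizable inner flag bundle of type $G$ over the graph of a smooth projective toric variety of real dimension $2n$. If the Dynkin diagram of $G$ has a double edge, one can arrange that its total space is not the graph of any GKM manifold.
\end{theorem}

\begin{proof}
If there is a double edge, let $R_0\subset R$ be spanned by its two simple roots, and let $(\lambda^0_v,w_e)$ be the weight system of Section \ref{sec:B2}. Otherwise let $R_0$ be spanned by one simple root and use Section \ref{sec:A1}. In both cases $R_0$ has index two in the weight lattice $\widehat R_0$ of this smaller root system. Let $c\in H^2_T(B)$ be the class $c_v=x_1+\dots+x_4$, respectively $c_v=\sum_{i\in\sigma_v\cap A}x_{v,i}$. Then $\lambda_v^0(\mu)+\frac12c_v\in\Lambda$ for all $\mu\in\widehat R_0\setminus R_0$.

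Let $\mathrm{pr}\colon R\to\widehat R_0$ be the orthogonal projection. Since $R/R_0$ is free, the induced map $R/R_0\to\widehat R_0/R_0=\ZZ_2$ lifts to a homomorphism $\ell\colon R/R_0\to\ZZ$. Define
\[
\lambda_v\colon R\to\Lambda\oplus R/R_0,\qquad
\lambda_v(\mu)=\bigl(\lambda^0_v(\mathrm{pr}\,\mu)+\tfrac12\ell([\mu])\,c_v,\ [\mu]\bigr).
\]
This map is injective with the same cokernel as $\lambda_v^0$, so its image is a direct summand. The $w_e$ commute with $\mathrm{pr}$ and act trivially on $R/R_0$. Hence \eqref{eq:system} holds rationally, and then integrally because $\alpha(e)$ is primitive. The label of a root outside $R_0$ has nonzero second component, so it is independent of each label of $B$. We thus get an inner flag bundle of type $G$ for a larger torus, whose new factor acts trivially on the base. To raise the dimension to $2n$, multiply the base by copies of $\CC P^1$, each rotated by a new circle. Pull back the weight system, with $w_e=1$ on the new edges.

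Let $T'$ be the subtorus on which $\Lambda$ vanishes. The total graph of the original example is a component of $(\Gamma')^{T'}$. By Lemma \ref{lem:standard} $(i)$, a GKM manifold $Z$ with graph $\Gamma'$ has a component $Z_0\subset Z^{T'}$ which is a GKM manifold with the original graph. In the double edge case this contradicts Proposition \ref{prop:B2}.

In the other case, let $Z\to X'$ be a realization. Then $Z_0$ fibers over a component of $(X')^{T'}$. Its fibers over fixed points are unions of GKM manifolds, and they are connected because their graphs are. So $Z_0$ realizes the original bundle, contradicting Proposition \ref{prop:A1}.
\end{proof}

\begin{remark}
The failure of the criterion is not caused by our allowing $T$ to be larger than $S$. Take the root system $B_5$ and add a basis element $z$ to the lattice of Section \ref{sec:B2}. Put $z'=2z-x_2-x_4$ and supplement \eqref{eq:B2} by
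\[
\lambda_v(\varepsilon_3)=x_1+2z',\qquad\lambda_v(\varepsilon_4)=x_3-4z',\qquad\lambda_v(\varepsilon_5)=-2x_1-2x_3+3z' .
\]
These three elements span the same lattice as $x_1,x_3,z'$. Moreover, $\frac12\sum_i\lambda_v(\varepsilon_i)$ equals $z$ modulo $\ZZ x_2+\ZZ x_4$. So each $\lambda_v$ identifies $T$ with the maximal torus of $\mathrm{Spin}(11)$, as in \cite{GKWZ}. The labels of all roots outside $B_2$ involve $z$. By the proof above, the resulting inner flag bundle over $(\CC P^1)^4$ is not realizable.
\end{remark}

\end{document}
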